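\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ne}{N_{\mathrm{e}}}
\newcommand{\Ru}{R_{\mathrm{u}}}
\newcommand{\Rua}{R_{\mathrm{u,ave}}}
\newcommand{\Rave}{R^*_{\mathrm{ave}}}

\begin{document}

\title{A Short Proof of the Factor-of-2.00884 Characterization of the Rate-Memory Tradeoff in Cache Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a server that holds $N$ files and broadcasts to $K$ users, each of which can cache $M$ files' worth of data. Yu, Maddah-Ali, and Avestimehr showed that the best scheme with uncoded prefetching is optimal within a factor of $2.00884$ among all schemes, for both the peak rate and the average rate, and within a factor of $2$ when $N\geq K(K+1)/2$. Their proof combines a family of linear converse bounds with a case analysis, an exhaustive computer search, and numerical checks over an interval. We give a short proof of the whole theorem that can be verified by hand. It reduces the memory constraint to one inequality and applies that inequality at a single index. The constant then comes from an inequality in one variable, which we prove by an evaluation at one point.
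\end{abstract}

\section{Introduction}

A cache network spends storage at the users in order to save transmissions when requests arrive. The basic question is how much can be saved with a given amount of storage. Maddah-Ali and Niesen \cite{MN14} posed this question for a single broadcast link and answered it within a factor of $12$. The exact answer is known when the caches store uncoded bits \cite{YMA18}. For arbitrary cache contents, the best general guarantee that we know of is the theorem of Yu, Maddah-Ali, and Avestimehr \cite{YMA19}: coding in the caches can reduce the peak or the average rate by a factor of at most $2.00884$.

The entropy inequalities behind that theorem are elementary. Most of the work in \cite{YMA19} lies in extracting the constant from them. Two sequences of multipliers are used to produce a two-parameter family of linear bounds, each involving a further, implicitly defined index. The family is converted into a convex envelope, and the corner points of the envelope are examined in three parameter ranges. One range is settled by exhaustive search over $N\leq 81$. Another rests on two inequalities that are checked numerically for $M\in[0,9)$.

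In this paper, we start from the same entropy inequalities and replace the rest of the argument. We describe a prefetching scheme by numbers $y_1,y_2,\dots$, where $ky_k$ is the average fraction of a new file that $k$ caches reveal once $k-1$ files are known. The rate is at least $\sum_k(1-ky_k)$. The main idea is to look only at the largest $y_k$. If it exceeds the uncoded value $M/N$, then the memory constraint forces the earlier terms to fall short of it, and this shortfall adds to the rate. A linear estimate of the added rate gives the factor $2$ for large $N$. A quadratic estimate gives the factor $2.00884$ for all $N$. Both apply to the peak and average rates at once.

Section \ref{sec:model} fixes the model and reviews earlier work. Section \ref{sec:main} states the theorem and the converse bound behind it, and Sections \ref{sec:t1} and \ref{sec:t2} prove them. Two short lemmas are proved in the appendices.

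\section{System Model and Problem Formulation}\label{sec:model}

\subsection{System Model}

The files $W_1,\dots,W_N$ are independent, and each consists of $F$ uniform bits. In the placement phase, user $k\in\{1,\dots,K\}$ stores an arbitrary function $Z_k$ of the files, of size $MF$ bits, where $0\leq M\leq N$. These $K$ functions form the \emph{prefetching scheme}. In the delivery phase, a demand $\bd=(d_1,\dots,d_K)\in\{1,\dots,N\}^K$ is announced. The server broadcasts a function $X_{\bd}$ of the files, and user $k$ estimates $W_{d_k}$ from $(X_{\bd},Z_k)$.

We write $\Ne(\bd)$ for the number of distinct entries of $\bd$, and set
\[
p=\frac{M}{N},\qquad r=Kp,\qquad J=\min\{N,K\}.
\]

\subsection{Problem Definition}

Given a prefetching scheme, a rate $R(\bd)$ is \emph{$\epsilon$-achievable for $\bd$} if some message $X_{\bd}$ of $R(\bd)F$ bits lets every user decode with error probability at most $\epsilon$. The minimum peak and average rates are
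\[
R^*=\sup_{\epsilon>0}\limsup_{F\to\infty}\,\min\,\max_{\bd}R(\bd),
\qquad
\Rave=\sup_{\epsilon>0}\limsup_{F\to\infty}\,\min\,\E_{\bd}[R(\bd)].
\]
Here each minimum is over prefetching schemes and $\epsilon$-achievable rates, and $\E_{\bd}$ is the mean over a uniform demand.

\subsection{Related Works}

The factor $12$ of \cite{MN14} was lowered to $4$ for the peak rate in \cite{GR17}, and a factor of $4.7$ for the average rate was obtained in \cite{WLG16}. Independently of \cite{YMA19}, Wang, Saeedi Bidokhti, and Wigger \cite{WBW18} reached $2.315$ and $2.507$ for the peak and average rates, also with the help of numerical optimization. The linear bounds of \cite{YMA19} were recently extended to multiple requests per user in \cite{LLKL26}.

The benchmark in \cite{YMA19} is the following pair of rates.

\begin{definition}\label{def:ru}
For $1\leq n\leq J$ and $t\in\{0,\dots,K\}$, let
\[
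\rho_n(t)=\frac{\binom{K}{t+1}-\binom{K-n}{t+1}}{\binom{K}{t}}.
\]
Then $\Ru(N,K,r)$ and $\Rua(N,K,r)$ are the values at $r$ of the lower convex envelopes of $t\mapsto\rho_J(t)$ and $t\mapsto\E_{\bd}[\rho_{\Ne(\bd)}(t)]$, respectively.\footnote{Both sequences are convex, since $\rho_n(t)=\sum_{i=1}^n\binom{K-t}{i}/\binom{K}{i}$. The envelopes are therefore the linear interpolations, as in \cite{YMA19}.}
\end{definition}

The scheme of \cite[Theorem 1 and Corollary 1]{YMA18} achieves these rates. That is, for all $N$, $K$, and $M$,
\begin{equation}\label{eq:ach}
R^*\leq \Ru(N,K,r),\qquad \Rave\leq \Rua(N,K,r).
\end{equation}
As in \cite{YMA19}, we quote \eqref{eq:ach}. It is the only result on caching that we use without proof. Following \cite{YMA19,WBW18}, we compare the converse with the rate of decentralized caching \cite{MN15,YMA18} for $n$ distinct requests,
\begin{equation}\label{eq:U}
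U_n=\sum_{i=1}^{n}(1-p)^i .
\end{equation}

\section{Main Results}\label{sec:main}

We give a new proof of the following theorem, which is \cite[Theorem 1]{YMA19}.

\begin{theorem}\label{th:main}
Let $c=2.00884$. For all $N$, $K$, and $M\in[0,N]$,
\[
\frac{\Ru(N,K,r)}{c}\leq R^*\leq \Ru(N,K,r),
\qquad
\frac{\Rua(N,K,r)}{c}\leq \Rave\leq \Rua(N,K,r).
\]
If $N\geq K(K+1)/2$, the same inequalities hold with $c=2$.
\end{theorem}

All four lower bounds come from one converse.

\begin{theorem}\label{th:conv}
Fix a prefetching scheme, $\epsilon$-achievable rates $R(\bd)$, and $n\in\{1,\dots,J\}$. Let $\bar R_n$ be the mean of $R(\bd)$ over the demands with $\Ne(\bd)=n$. Then
\[
\bar R_n\geq \frac{U_n}{c}-n\Big(\epsilon+\frac1F\Big)
\]
with $c=2.00884$. If $N\geq n(n+1)/2$, this holds with $c=2$.
\end{theorem}

\begin{remark}
The information-theoretic ingredients of our proof, collected in Lemma \ref{lem:entropy}, are due to earlier authors. The chain-rule bound is \cite[Lemma 2]{YMA19} and \cite[Lemma 1]{WBW18}. The averaging over users and files, and the two estimates that we merge into \eqref{eq:mem}, are from \cite[Section V and Appendix E]{YMA19}. Grouping demands by $\Ne$ is a coarser form of the demand types of \cite{YMA18}. Our contribution is the passage from these ingredients to the constants, in Section \ref{sec:t2} and Appendix \ref{app:scalar}.
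\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:t1}

In this section we take Theorem \ref{th:conv} as given. By \eqref{eq:ach}, only the lower bounds need proof.

Let $T$ be binomial with parameters $K$ and $p$, so that $\E[T]=r$. Pascal's rule gives $\binom{K}{t+1}-\binom{K-n}{t+1}=\sum_{i=1}^n\binom{K-i}{t}$. Hence
\[
\E[\rho_n(T)]=\sum_{i=1}^n\sum_{t=0}^{K-i}\binom{K-i}{t}p^t(1-p)^{K-t}=U_n .
\]
Jensen's inequality, applied to the envelopes in Definition \ref{def:ru}, now yields the known bounds
\begin{equation}\label{eq:dec}
\Ru(N,K,r)\leq U_J,\qquad \Rua(N,K,r)\leq \E_{\bd}[U_{\Ne(\bd)}].
\end{equation}

On the other hand, $\max_{\bd}R(\bd)\geq\bar R_J$ and $\E_{\bd}[R(\bd)]=\E_{\bd}[\bar R_{\Ne(\bd)}]$ for every scheme. Applying Theorem \ref{th:conv}, and letting $F\to\infty$ and then $\epsilon\to0$, we obtain
\[
R^*\geq U_J/c,\qquad \Rave\geq \E_{\bd}[U_{\Ne(\bd)}]/c .
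\]
If $N\geq K(K+1)/2$, we may take $c=2$ for every $n\leq J$. Together with \eqref{eq:dec}, this proves Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:conv}}\label{sec:t2}

We use two lemmas, whose proofs are in Appendices \ref{app:entropy} and \ref{app:scalar}. The first contains all of the information theory.

\begin{lemma}\label{lem:entropy}
In the setting of Theorem \ref{th:conv}, there are numbers $y_k\in[0,1/k]$, $k=1,\dots,n$, such that
\begin{equation}\label{eq:mem}
y_1+\dots+y_{k-1}+(N-k+1)y_k\leq M\qquad\text{for every }k,
\end{equation}
and
\begin{equation}\label{eq:rate}
\bar R_n\geq S-n\Big(\epsilon+\frac1F\Big),\qquad\text{where } S=\sum_{k=1}^n(1-ky_k).
\end{equation}
\end{lemma}

The second is the source of the constant.

\begin{lemma}\label{lem:scalar}
For all $\tau\geq0$, we have $2(1-e^{-\sinh\tau})\leq 2.00884\,(1-e^{-2\tau})$.
\end{lemma}

It remains to show that $U_n\leq cS$. If $p=1$, then $U_n=0\leq S$. If $p=0$, then \eqref{eq:mem} makes every $y_k$ zero, and $S=n=U_n$. So assume $0<p<1$.

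Write $a^+=\max\{a,0\}$, and define $L(z)=\sum_{k=1}^n(1-kz)^+$. For $0<z\leq1$,
\begin{equation}\label{eq:L}
2L(z)\geq(1-z)\min\{n,1/z\}.
\end{equation}
Indeed, if $nz\leq1$, then $2L(z)=n(2-nz-z)\geq n(1-z)$. Otherwise put $m=\lfloor1/z\rfloor$. Then $2L(z)=2m-m(m+1)z$, and
\[
2zL(z)-(1-z)=(1-mz)\big((m+1)z-1\big)\geq0 ,
\]
a factorization that also appears in \cite[Section IV-B]{YMA19}.

\subsection{The Largest Term}

Let
\[
q=\max\{p,y_1,\dots,y_n\}\leq 1,\qquad \Delta=N(q-p)\geq0 .
\]
We claim that
\begin{equation}\label{eq:key}
S\geq L(q)+\Delta\qquad\text{and}\qquad 2S\geq 2L(q)+\Delta+\frac{\Delta^2}{q}.
\end{equation}

Since $y_k\leq\min\{q,1/k\}$, we have $1-ky_k\geq(1-kq)^+$ for all $k$. This proves \eqref{eq:key} when $\Delta=0$.

Otherwise $q=y_j$ for some $j$, and $jq\leq1$. For $k<j$, put $\delta_k=q-y_k\in[0,q]$. Inequality \eqref{eq:mem} at the index $j$ says exactly that
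\[
D:=\sum_{k<j}\delta_k\geq\Delta .
\]
For $k<j$ we have $1-ky_k=(1-kq)^++k\delta_k$, and therefore
\[
S\geq L(q)+G,\qquad\text{where } G:=\sum_{k<j}k\delta_k .
\]
Clearly $G\geq D\geq\Delta$, which is the first claim. Also,
\[
D^2=\sum_{k<j}\delta_k\Big(\delta_k+2\sum_{i<k}\delta_i\Big)\leq q\sum_{k<j}(2k-1)\delta_k=q(2G-D).
\]
Thus $2G\geq D+D^2/q\geq\Delta+\Delta^2/q$, which is the second claim.

\subsection{The Factor $2$ for Large $N$}

If $N\geq n(n+1)/2$, then $L(p)-L(q)\leq(q-p)\sum_{k=1}^nk\leq\Delta$. By the first bound in \eqref{eq:key}, followed by \eqref{eq:L} and \eqref{eq:U},
\[
2S\geq2L(p)\geq(1-p)\min\{n,1/p\}\geq U_n .
\]

\subsection{The Factor $2.00884$ for All $N$}

Let $s=\min\{n,1/q\}$. Since $s\leq N$, we have $(q-p)s\leq\Delta$. The second bound in \eqref{eq:key} and \eqref{eq:L} give
\begin{equation}\label{eq:two}
2S\geq(1-q)s+\Delta+\frac{\Delta^2}{q}\geq(1-p)s+\frac{\Delta^2}{q}.
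\end{equation}
If $s=n$, then $2S\geq(1-p)n\geq U_n$, and we are done. So let $s=1/q$, and define $\tau>0$ and $v\geq0$ by
\[
\sinh\tau=\frac{M}{\sqrt{1-p}},\qquad v=\frac{\Delta}{\sqrt{1-p}} .
\]
Then $p/q=M/(M+\Delta)=\sinh\tau/(\sinh\tau+v)$. Moreover,
\[
1+v^2-2e^{-\tau}(\sinh\tau+v)=(v-e^{-\tau})^2\geq0 .
\]
Hence \eqref{eq:two} becomes
\begin{equation}\label{eq:low}
2S\geq\frac{1-p}{p}\cdot\frac{(1+v^2)\sinh\tau}{\sinh\tau+v}\geq\frac{1-p}{p}\,\big(1-e^{-2\tau}\big).
\end{equation}

The same parameter $\tau$ controls $U_n$. The inequality $u\leq\sinh u$ at $u=-\frac12\ln(1-p)$ reads $-\ln(1-p)\leq p/\sqrt{1-p}$. Thus $(1-p)^n\geq(1-p)^N\geq e^{-\sinh\tau}$, and
\begin{equation}\label{eq:up}
U_n=\frac{1-p}{p}\big(1-(1-p)^n\big)\leq\frac{1-p}{p}\,\big(1-e^{-\sinh\tau}\big).
\end{equation}
By \eqref{eq:low}, \eqref{eq:up}, and Lemma \ref{lem:scalar}, we have $U_n\leq2.00884\,S$. Theorem \ref{th:conv} follows.

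\begin{remark}
A numerical constant cannot be avoided when $S$ is compared with $U_n$ under the constraints of Lemma \ref{lem:entropy}. Fix $M=\sinh\tau>0$, and let $n=N\to\infty$. Put $q=(\cosh\tau)/N$. Take $y_k=0$ for $k\leq\lceil e^{-\tau}/q\rceil$, and $y_k=\min\{q,1/k\}$ for larger $k$. These numbers satisfy \eqref{eq:mem}, while $S/N\to e^{-\tau}$ and $U_n/N\to(1-e^{-M})/M$. So $U_n/S$ tends to $2(1-e^{-\sinh\tau})/(1-e^{-2\tau})$, which exceeds $2.0088$ at $M=6.1772$. The two limits are the functions of $M$ that are compared numerically in \cite[Appendix C]{YMA19}.
\end{remark}

\section{Conclusion}

We have reproved the approximate characterization of \cite{YMA19} with the same constants and the same range of parameters, for both the peak and the average rate. The proof applies the memory constraint at one index and needs no computer search. By the last remark, Lemma \ref{lem:entropy} and the benchmark $U_n$ alone cannot give the factor $2$ for all $N$ and $K$.

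\appendices

\section{Proof of Lemma \ref{lem:entropy}}\label{app:entropy}

For a set $A$ of users and a set $B$ of files, write $Z_A=(Z_a)_{a\in A}$ and $W_B=(W_b)_{b\in B}$. Let $h(k,j)$ be the mean of $H(Z_A|W_B)/(kF)$ over all $A$ and $B$ with $|A|=k$ and $|B|=j$. Define
\[
y_k=h(k,k-1)-h(k,k).
\]
Equivalently, $kFy_k$ is the mean of $I(W_f;Z_A|W_B)$ over all $|A|=k$, $|B|=k-1$, and $f\notin B$. In particular, $0\leq y_k\leq1/k$.

\emph{Proof of \eqref{eq:mem}.} For $|A|=i+1$, Han's inequality \cite[Section 17.6]{CT06} states that
\[
i\,H(Z_A|W_B)\leq\sum_{a\in A}H(Z_{A\setminus\{a\}}|W_B).
\]
Averaging it gives $h(i+1,i)\leq h(i,i)=h(i,i-1)-y_i$ for $1\leq i<n$. Since $h(1,0)\leq M$, it follows that
\[
h(k,k-1)\leq M-(y_1+\dots+y_{k-1}).
\]
Because the files are independent,
\[
\sum_{f\notin B}I(W_f;Z_A|W_B)\leq I(W_{B^c};Z_A|W_B)\leq H(Z_A|W_B).
\]
Averaging this gives $(N-k+1)y_k\leq h(k,k-1)$. The two estimates together are \eqref{eq:mem}.

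\emph{Proof of \eqref{eq:rate}.} Let $\Ne(\bd)=n$, and let $u_1,\dots,u_n$ be users that request distinct files $f_1,\dots,f_n$. Put $A_k=\{u_1,\dots,u_k\}$ and $B_k=\{f_1,\dots,f_k\}$, with $A_0=B_0=\emptyset$. By the chain rule and Fano's inequality,
\begin{align*}
R(\bd)F\geq H(X_{\bd})
&\geq\sum_{k=1}^n I(X_{\bd};Z_{u_k},W_{f_k}\mid Z_{A_{k-1}},W_{B_{k-1}})\\
&\geq\sum_{k=1}^n I(X_{\bd};W_{f_k}\mid Z_{A_k},W_{B_{k-1}})\\
&\geq\sum_{k=1}^n\Big(F-I(W_{f_k};Z_{A_k}\mid W_{B_{k-1}})-(1+\epsilon F)\Big).
\end{align*}
Now draw $\bd$ uniformly among the demands with $\Ne(\bd)=n$. Then draw $(u_1,\dots,u_n)$ uniformly among the ordered tuples of users with distinct requests. This experiment is invariant under relabeling the users and, separately, the files. Hence $(u_1,\dots,u_n)$ and $(f_1,\dots,f_n)$ are independent uniform tuples of distinct elements. The $k$th mutual information in the last line therefore has mean $kFy_k$. Taking expectations and dividing by $F$ gives \eqref{eq:rate}. \qed

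\section{Proof of Lemma \ref{lem:scalar}}\label{app:scalar}

For $0\leq\tau\leq2$, convexity and $\sinh2<4$ give $\sinh\tau\leq2\tau$, so the inequality holds even with the constant $2$.

On $[2,\infty)$, the function $\psi(\tau)=e^{2\tau-\sinh\tau}\cosh\tau$ is decreasing, because $(\ln\psi)'=2+\tanh\tau-\cosh\tau$ and $\cosh2>3$. Define $\tau_0>2$ by $\sinh\tau_0=6.1772$, and let $\alpha=\psi(\tau_0)$. The function $\alpha e^{-2\tau}-2e^{-\sinh\tau}$ has derivative $2e^{-2\tau}(\psi(\tau)-\alpha)$. Its maximum on $[2,\infty)$ is therefore attained at $\tau_0$, and equals
\[
\beta=e^{-\sinh\tau_0}(\cosh\tau_0-2).
\]
Consequently,
\[
2(1-e^{-\sinh\tau})\leq2+\beta-\alpha e^{-2\tau}\qquad(\tau\geq2),
\]
and it suffices to check that $2+\beta\leq2.00884\leq\alpha$. We have
\[
6.2576<\cosh\tau_0=\sqrt{1+6.1772^2}<6.25762,\qquad 481.64<e^{6.1772}<481.65,
\]
and $e^{\tau_0}=\sinh\tau_0+\cosh\tau_0>12.4348$. Hence
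\[
\beta<\frac{4.25762}{481.64}<0.00884,\qquad
\alpha>\frac{12.4348^2\cdot6.2576}{481.65}>\frac{967.57}{481.65}>2.00884 .
\]
This proves the lemma. \qed

\begin{thebibliography}{9}

\bibitem{MN14}
M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{YMA18}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018. arXiv:1609.07817.

\bibitem{YMA19}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019. arXiv:1702.04563.

\bibitem{GR17}
H.~Ghasemi and A.~Ramamoorthy, ``Improved lower bounds for coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017. arXiv:1501.06003.

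\bibitem{WLG16}
C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``A new converse bound for coded caching,'' in \emph{Proc. Information Theory and Applications Workshop}, 2016. arXiv:1601.05690.

\bibitem{WBW18}
C.-Y. Wang, S.~Saeedi Bidokhti, and M.~Wigger, ``Improved converses and gap results for coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, 2018. arXiv:1702.04834.

\bibitem{LLKL26}
Q.~Lu, N.~Liu, W.~Kang, and C.~Li, ``Improved characterization of the memory-rate tradeoff for demand-private coded caching with multiple demands,'' arXiv:2604.11492, 2026.

\bibitem{MN15}
M.~A. Maddah-Ali and U.~Niesen, ``Decentralized coded caching attains order-optimal memory-rate tradeoff,'' \emph{IEEE/ACM Trans. Netw.}, vol.~23, no.~4, 2015.

\bibitem{CT06}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\end{thebibliography}

\end{document}
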